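\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\ct}{\mathrm{ct}}
\newcommand{\rt}{\mathrm{rt}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\ep}{\epsilon}

\title[Hyperelliptic curves of compact type]
{The Gorenstein question for hyperelliptic curves of compact type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Chow ring of the moduli space of hyperelliptic curves of genus $g$ and
compact type is tautological, and its top nonzero group is one-dimensional and
lies in codimension $g-1$. We prove that this ring is Gorenstein for $g\le 8$
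and is not Gorenstein for any $g\ge 18$. Thus the hyperelliptic analogue of
Faber's conjecture, which is true for stable curves and for curves with rational
tails, is false for curves of compact type.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

This paper is about Poincar\'e duality in the tautological rings of the
hyperelliptic locus.

Faber \cite{Fa} conjectured that the tautological ring of $M_g$ is Gorenstein.
Faber and Pandharipande \cite{FP} raised the same question for stable curves and
for curves of compact type. All three statements are now known to be false.
Petersen and Tommasi \cite{PT} and Petersen \cite{Pe} found counterexamples on
$\Mbar_{2,20}$ and $M^{\ct}_{2,8}$. Canning, Larson and Schmitt \cite{CLS} showed
that duality fails on $M^{\ct}_{g,n}$ whenever $g\ge2$ and $2g+n\ge12$, and
Pixton \cite{Pi} showed that it fails on $M_{25}$.

On the hyperelliptic locus, two of the three statements are true in every genus.
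The Chow ring of the space $\overline{H}_g$ of stable hyperelliptic curves is
Gorenstein, as a consequence of Keel's theorem \cite{Ke}. Tavakol \cite{Ta} proved
that the tautological ring of the space $H^{\rt}_{g,n}$ of hyperelliptic curves
with rational tails is Gorenstein for all $g$ and $n$. We study the remaining
space $H_g^{\ct}=\overline{H}_g\cap M_g^{\ct}$, for which the question has, to our
knowledge, not been decided. Petersen's genus two example needs marked points,
and a failure of duality on $M_g^{\ct}$ does not pass to a subvariety.

We work over $\CC$, with $g\ge2$ and with rational coefficients. The ring
$A^*(H_g^{\ct})$ is a quotient of the tautological ring of $M_g^{\ct}$. It
vanishes above codimension $g-1$ and is one-dimensional in that codimension
(Section~\ref{s:1}). So the question is whether the pairings
\begin{equation}\label{e:pairing}
 A^k(H_g^{\ct})\times A^{g-1-k}(H_g^{\ct})\to A^{g-1}(H_g^{\ct})\cong\QQ
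\end{equation}
are perfect.

\begin{theorem}\label{t:main}
\
\begin{enumerate}
\item[(i)] The pairing \eqref{e:pairing} is perfect for $k\le3$ and every $g$.
In particular, $A^*(H_g^{\ct})$ is Gorenstein for $g\le8$.
\item[(ii)] Let $g\ge18$ and $8\le k\le g-8$. Then $A^k(H_g^{\ct})$ contains a
nonzero class which pairs to zero with all of $A^{g-1-k}(H_g^{\ct})$. In
particular, $A^*(H_g^{\ct})$ is not Gorenstein for any $g\ge18$.
\end{enumerate}
\end{theorem}

The theorem does not locate the first failure: the genera $9\le g\le17$ are left
undecided.

The proof takes place on the space of ordered branch points. There, duality
already fails in genus four, because of an explicit combination $b$ of boundary
strata. The average of $b$ over all orderings is zero. We therefore attach tails
of different genera at six of the ten branch points, and show that $b$ can be
recovered from the average of the resulting class.

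Several of the tools have precedents. Antisymmetrized strata classes, and the use
of the symmetric group to keep a class away from a given set of relations, appear
in \cite{CKPPPS}. Gluing maps are used to carry counterexamples to higher genus in
\cite{CLS} and \cite{CKPPPS}. The normal trees used for part (i) are modeled on
the monomial bases of Yuzvinsky \cite{Yu} and Feichtner--Yuzvinsky \cite{FY}.

The paper is organized as follows. Section~\ref{s:1} describes the Chow groups by
trees and computes the top group. Section~\ref{s:2} records how the kernel of the
pairing behaves under gluing and restriction. Part (i) of Theorem~\ref{t:main} is
proved in Section~\ref{s:3}. The class $b$ is constructed in Section~\ref{s:4},
and part (ii) is proved in Section~\ref{s:5}, which ends with some applications.
The Appendix contains a computation in genus three.

\section{Hyperelliptic curves and odd trees}\label{s:1}

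\subsection{Preliminaries in genus zero}\label{s:1.1}

Let $I$ be a finite set. The closed strata of $\Mbar_{0,I}$ are indexed by stable
trees $\tau$ with legs $I$. Write $F(v)$ for the set of flags (legs and
half-edges) at a vertex $v$. The stratum of $\tau$ is the image of the closed
embedding
\[
 \xi_\tau:\prod_v\Mbar_{0,F(v)}\to\Mbar_{0,I}.
\]
The divisor which separates $S$ from $I\setminus S$ is denoted $D_S$. We use the
following standard facts. See \cite{Ke}, \cite[\S7]{KM1} and \cite{KM2} for (a)
and (b), and \cite[Appendix A]{GP} for (c).

\begin{enumerate}
\item[(a)] The Chow ring of a product of spaces $\Mbar_{0,I}$ is the tensor
product of their Chow rings, and it maps isomorphically to cohomology.
\item[(b)] The strata classes span $A^*(\Mbar_{0,I})$. All linear relations among
them are combinations of the following ones. Choose a tree, a vertex $v$ and four
distinct flags $a,b,c,d$ at $v$. The sum of the splittings of $v$ which separate
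$a,b$ from $c,d$ equals the sum of those which separate $a,c$ from $b,d$.
\item[(c)] The boundary has simple normal crossings. The divisors $D_S$ and
$D_{S'}$ meet if and only if $S$ and $S'$ are nested, are disjoint, or cover $I$.
The normal bundle of $D_S$ has first Chern class $-\psi-\psi'$, where
$\psi,\psi'$ are the cotangent classes at the two branches of the node.
\item[(d)] For distinct $i,a,b\in I$,
\begin{equation}\label{e:psi}
 \psi_i=\sum_{a,b\in S,\ i\notin S}D_S .
\end{equation}
On a stratum, $\psi_i$ restricts to the class $\psi_i$ of the factor carrying $i$.
\end{enumerate}

\subsection{Odd trees}

From now on $|I|$ is even and at least $4$. An edge, or a divisor $D_S$, is
\emph{odd} if it divides $I$ into two sets of odd size, and \emph{even} otherwise.
A tree is \emph{odd} if all its edges are odd. Let $U_I\subset\Mbar_{0,I}$ be the
complement of the even divisors, and put
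\[
 A^*(I):=A^*(U_I),\qquad r(I):=\tfrac12|I|-2 .
\]
For $I=\{1,\ldots,N\}$ we write $U_N$ and $A^*(N)$.

In an odd tree every flag leads to an odd number of legs. Hence every vertex has
even valence, and a splitting of $v$ is odd exactly when it divides $F(v)$ into
two odd sets. So the closed stratum of an odd tree $\tau$ meets $U_I$ in
$\prod_vU_{F(v)}$. By excision and (a), the Chow ring of this product is
$\bigotimes_vA^*(F(v))$. Counting flags gives
\begin{equation}\label{e:count}
 \sum_v r(F(v))=r(I)-|E(\tau)|.
\end{equation}
Formula \eqref{e:psi} holds on $U_I$ with the even terms omitted.

Let $a,b$ be two flags at a vertex $v$ of an odd tree $\tau$. Denote by
$\sigma_{ab}=\sigma_{ab}(\tau,v)$ the formal sum of the odd splittings of $v$ which
keep $a$ and $b$ on the same side.

\begin{lemma}\label{l:pres}
The group $A^k(I)$ is the vector space on the odd trees with $k$ edges, modulo the
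relations
\begin{equation}\label{e:rel}
 \sigma_{ab}+\sigma_{cd}-\sigma_{ac}-\sigma_{bd}=0 .
\end{equation}
Here $a,b,c,d$ are distinct flags at one vertex of an odd tree with $k-1$ edges.
\end{lemma}

\begin{proof}
By excision, $A^*(I)$ is the quotient of $A^*(\Mbar_{0,I})$ by the span of the
strata having an even edge. If a relation in (b) starts from a tree with an even
edge, all its terms are such strata. If it starts from an odd tree, its odd part
is one half of \eqref{e:rel}. Indeed, a splitting has coefficient $2$ in
\eqref{e:rel} if it separates $a,b$ from $c,d$, coefficient $-2$ if it separates
$a,c$ from $b,d$, and coefficient $0$ otherwise.
\end{proof}

\subsection{The top group}

\begin{lemma}\label{l:top}
Let $r=r(I)$. Then $A^k(I)=0$ for $k>r$. There is an isomorphism
$\ep:A^r(I)\to\QQ$ which takes the value $1$ on every odd tree with $r$ edges, and
\begin{equation}\label{e:psitop}
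 \ep(\psi_i^{\,r})=(|I|-3)!! .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{e:count}, an odd tree has at most $r$ edges, with equality exactly when
all its vertices have valence $4$. The coefficients in \eqref{e:rel} add up to
zero, so $\ep$ is well defined. It remains to see that all four-valent trees have
the same class.

For six flags $a,b,c,d,e,f$, relation \eqref{e:rel} reads
\[
 (D_{abe}-D_{ace})+(D_{abf}-D_{acf})=0 .
\]
So the three differences $D_{abx}-D_{acx}$, $x\in\{d,e,f\}$, have pairwise sums
zero, and they vanish. Hence the ten odd splittings of a six-valent vertex are
equal. In a four-valent tree we may therefore contract an edge and split the new
vertex into any two triples of flags.

Do this with the first edge of the path from the leg $1$ to the leg $2$, putting
$1$ together with the flag that leads to $2$. The path gets shorter, so we may
assume that $1$ and $2$ lie on one vertex. Moving the pair $1,2$ towards $3$ in
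the same way, we may assume that $1,2,3$ lie on one vertex. All such trees are
equal by induction on $|I|$.

Finally, multiply \eqref{e:psi} by $\psi_i^{\,r-1}$. Only the $|I|-3$ terms with
$|S|=3$ survive, and \eqref{e:psitop} follows by induction.
\end{proof}

We extend $\ep$ by zero to the other codimensions. It is invariant under
permutations of $I$, and
\begin{equation}\label{e:mult}
 \ep\circ\xi_{\tau*}=\textstyle\bigotimes_v\ep .
\end{equation}

\subsection{The hyperelliptic locus}

Admissible double covers identify the coarse space of $\overline{H}_g$ with
$\Mbar_{0,2g+2}/\Sym_{2g+2}$ \cite{AL}. Over an odd edge the cover has one node,
which is separating. Over an even edge it has two nodes, which lie on a cycle of
the dual graph. So the coarse space of $H_g^{\ct}$ is $U_{2g+2}/\Sym_{2g+2}$, and
\begin{equation}\label{e:inv}
 A^*(H_g^{\ct})=A^*(2g+2)^{\Sym_{2g+2}} .
\end{equation}
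By Lemma~\ref{l:top}, this ring vanishes above codimension $g-1$ and is
one-dimensional in codimension $g-1$.

The ring is tautological for the following reason. The double cover of a curve
with odd tree $\tau$ has as dual graph the tree $\tau$ without its legs, with
genus $\frac12|F(v)|-1\ge1$ at $v$. This graph determines $\tau$ up to a
permutation of the legs. The corresponding closed stratum of $M_g^{\ct}$ therefore
meets $H_g^{\ct}$ in the image of the stratum of $\tau$, which is irreducible and
of the expected codimension. So the strata classes of $M_g^{\ct}$ restrict to a
spanning set of \eqref{e:inv}.

\section{The kernel of the pairing}\label{s:2}

Let
\[
 K^*(I):=\{y\in A^*(I):\ \ep(yz)=0\text{ for all }z\in A^*(I)\}.
\]

\begin{lemma}\label{l:kernel}
\
\begin{enumerate}
\item[(i)] For a group $\Gamma$ of permutations of $I$, the kernel of the pairing
on $A^*(I)^\Gamma$ is $K^*(I)^\Gamma$.
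\item[(ii)] Let $\tau$ be an odd tree and $y_v\in A^*(F(v))$. If one of the $y_v$
lies in $K^*(F(v))$, then $\xi_{\tau*}(\bigotimes_vy_v)\in K^*(I)$.
\item[(iii)] A class in $K^{r(I)-1}(I)$ restricts to zero on every odd divisor.
\end{enumerate}
\end{lemma}

\begin{proof}
If $y$ is invariant, $\ep(yz)$ does not change when $z$ is averaged over $\Gamma$.
This gives (i). Part (ii) follows from the projection formula and \eqref{e:mult}.
In (iii), the restriction of $y$ to $D_S$ lies in the top group of $D_S\cap U_I$.
That group is one-dimensional and is detected by $\ep\otimes\ep$, whose value on
the restriction is $\ep(yD_S)=0$.
\end{proof}

\section{Duality in low and high codimension}\label{s:3}

\subsection{Normal trees}

In this section $I=\{0,1,\ldots,n\}$ with $n$ odd, and all trees are rooted at the
leg $0$. A vertex $v$ has one \emph{output}, the flag leading to $0$, and an odd
number $m_v\ge3$ of \emph{inputs}. Put $r_v=(m_v-3)/2$. Let
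$S_v\subset\{1,\ldots,n\}$ be the set of legs to which the inputs of $v$ lead, and
let $\psi_v$ be the cotangent class at the output.

\begin{definition}
A \emph{decorated tree} is an odd tree $\tau$ with integers $0\le a_v\le r_v$. Its
class is
\[
 [\tau,a]:=\xi_{\tau*}\prod_v\psi_v^{a_v}.
\]
The \emph{dimension} of a vertex is $e_v:=r_v-a_v$. The decorated tree is
\emph{normal} if $e_v>0$ for every vertex other than the root.
\end{definition}

By \eqref{e:count}, the class $[\tau,a]$ has codimension $r(I)-\sum_ve_v$.

\begin{lemma}\label{l:indep}
No nontrivial linear combination of normal trees lies in $K^*(I)$.
\end{lemma}

\begin{proof}
Fix a codimension. For a normal tree put $a_v^*=e_v$ at the root and $a^*_v=e_v-1$
elsewhere. Then $[\tau,a^*]$ has codimension complementary to that of $[\tau,a]$.

Order the proper subsets of $\{1,\ldots,n\}$ linearly, with smaller sets first.
Put $c_S=a_v+1$ if $S=S_v$ for some $v$, and $c_S=0$ otherwise. In a fixed
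codimension the vector $c=(c_S)$ determines the normal tree. We claim that
\[
 \ep\big([\tau,a]\,[\tau',a'^*]\big)
\]
is zero if $c<c'$ lexicographically, and nonzero if $c=c'$. The lemma follows, as
the matrix of these numbers is triangular and invertible.

We may assume that the two strata meet. The product is then pushed forward from
their intersection. It is given there by the two decorations, times a factor
$-\psi_v-\psi'_v$ for each common edge. Here $v$ is the vertex whose output lies on
that edge, and $\psi'_v$ belongs to the adjacent vertex nearer the root. By
\eqref{e:mult}, a term of the product contributes only if it has top degree at
every vertex.

Suppose $c<c'$, and let $S$ be the first set with $c_S\neq c'_S$. Then $S=S_w$ for
a vertex $w$ of $\tau'$, and the two decorated trees agree on all proper subsets
of $S$. At a vertex $v$ with $S_v\subsetneq S$ the two decorations have total
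degree $r_v-1$. Working from the smallest sets upwards, we see that a contributing
term must take $-\psi_v$ from the factor of each such $v$. So $w$ receives no class
$\psi'_v$, and the degree at $w$ is at most
\[
 a'^*_w+c_S=r_w-c'_S+c_S<r_w .
\]
Hence the pairing vanishes.

If $c=c'$, the same argument leaves exactly one term. Its value is
$\pm\prod_v(m_v-2)!!$, by \eqref{e:psitop}.
\end{proof}

\subsection{Reduction of trees}

Let $\mathcal{E}_n$ be the space of $\Sym_n$-coinvariants of $A^*(\{0,\ldots,n\})$,
for odd $n\ge3$. Let $\mathcal{E}_1$ be spanned by a symbol $x$, which stands for a
single leg, and put $\mathcal{E}=\bigoplus_n\mathcal{E}_n$.

Let $m\ge3$ be odd and $0\le e\le(m-3)/2$. Attaching $y_1,\ldots,y_m\in\mathcal{E}$
to the inputs of a new root of dimension $e$ defines a symmetric multilinear
operation
\[
 \mu^e(y_1,\ldots,y_m).
\]
We set $\mu^e=0$ for $e<0$. Define the \emph{product} of an odd number of elements
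by
\[
 y_1\cdots y_m:=\frac{\mu^0(y_1,\ldots,y_m)}{(m-2)!!},
\]
a product with one factor being that factor. By Lemma~\ref{l:top} the product is
commutative and associative.

If $e<(m-3)/2$, the root carries a positive power of $\psi_0$. Applying
\eqref{e:psi} to one factor $\psi_0$ and the first two inputs gives
\begin{equation}\label{e:trr}
 \mu^e(y_1,\ldots,y_m)=
 \sum_{i=3}^m\mu^e(y_1y_2y_i,\,y_3,\ldots,\widehat{y_i},\ldots,y_m)
 +(\text{terms }\mu^{e'},\ e'<e).
\end{equation}
Indeed, splitting off a set $S$ of inputs leaves a root of dimension $e-(|S|-3)/2$.

\begin{definition}
\emph{Reduced} expressions are defined recursively. The symbol $x$ is reduced. An
expression $\mu^e(y_1,\ldots,y_m)$ is reduced if $e>0$ and each $y_i$ is either
reduced, or a product of at least three reduced expressions none of which is $x$.
\end{definition}

\begin{lemma}\label{l:span}
Products of reduced expressions span $\mathcal{E}$.
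\end{lemma}

\begin{proof}
We use induction on $n$. For $n\ge3$ it suffices to treat
$Y=\mu^e(y_1,\ldots,y_m)\in\mathcal{E}_n$, where each $y_i$ is a product of reduced
expressions. Let $s$ be the number of $i$ with $y_i=x$. For fixed $n$ we use
increasing induction on $e$, then decreasing induction on $m$, then decreasing
induction on $s$. Both $m$ and $s$ are at most $n$.

If $e=0$, then $Y$ is a multiple of a product of reduced expressions. Suppose that
$e>0$ and that $Y$ is not reduced. After reordering, $y_1=xyy'$, where $y$ and $y'$
are products of reduced expressions. Apply \eqref{e:trr} to
\[
 \mu^e(y,y',x,y_2,\ldots,y_m),
\]
which has $m+2$ inputs and is covered by the induction. In the sum on the right,
$s+1$ terms multiply $y$ and $y'$ by an input $x$, and each of these equals $Y$.
The other terms of the sum have $m$ inputs, of which $s+1$ are $x$. The remaining
terms have smaller $e$, and their inputs can be rewritten by the induction on $n$.
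So $(s+1)Y$ lies in the required span.
\end{proof}

\subsection{Proof of Theorem~\ref{t:main}(i)}

Let $n=2g+1$. A product of reduced expressions is a multiple of a decorated tree.
Suppose that this tree is not normal. Then it has a vertex of dimension zero other
than the root. By the definition of reduced expressions, all flags of that vertex
lie on edges leading to vertices of positive dimension. There are at least four
such edges, and $\sum_ve_v\ge4$. So the codimension $k$ of the tree satisfies
$k\ge4$ and $g-1-k\ge4$.

Now let $k\le3$ or $g-1-k\le3$. By Lemma~\ref{l:span}, every $\Sym_n$-invariant
class in $A^k(I)$ is a combination of averages of normal trees. By
Lemma~\ref{l:indep}, $K^k(I)^{\Sym_n}=0$, and hence $K^k(I)^{\Sym_{n+1}}=0$. By
\eqref{e:inv} and Lemma~\ref{l:kernel}(i), the pairing \eqref{e:pairing} has no
kernel on either side when $k\le3$. For $g\le8$ one of $k$ and $g-1-k$ is always
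at most $3$. \qed

\section{A class in genus four}\label{s:4}

Arrange the ten markings in the tableau
\[
 \begin{matrix} 1&2&3&4\\ 5&6&7&8\\ 9&10&& \end{matrix}
\]
and let $R$ and $C$ be its row group and its column group. Write $(T|V|T')$ for
the chain of three vertices with legs $T$, $V$, $T'$, where $|T|=|T'|=3$ and
$|V|=4$. This is an odd tree. Define
\[
 b_0:=\sum_{\gamma\in C}\operatorname{sgn}(\gamma)\,
 \gamma\cdot(1,2,3\,|\,7,8,9,10\,|\,4,5,6),
 \qquad b:=\sum_{\pi\in R}\pi\, b_0 .
\]

\begin{proposition}\label{p:b}
The class of $b$ is a nonzero $R$-invariant element of $K^2(10)$.
\end{proposition}

\begin{proof}
Let $\mathcal{T}$ be the rational vector space with the odd two-edge trees as an
orthonormal basis. Call a vector \emph{five-symmetric} if it is fixed by all
permutations of some five markings. Let $\mathcal{W}\subset\mathcal{T}$ be the
orthogonal complement of the span of the five-symmetric vectors. Equivalently,
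$\mathcal{W}$ consists of the vectors whose average over the permutations of any
five markings is zero. It is stable under $\Sym_{10}$. The proposition follows from
four facts.

(a) \emph{$\mathcal{W}$ injects into $A^2(10)$.} An odd tree with one edge divides
the markings as $3+7$ or $5+5$. In the first case only the vertex with seven legs
has odd splittings. At least five of these legs differ from two given flags $i,j$,
and $\sigma_{ij}$ is symmetric in them. In the second case $\sigma_{ij}$ is
symmetric in the five legs of the vertex which is not split. So every relation
\eqref{e:rel} is a combination of five-symmetric vectors, and is orthogonal to
$\mathcal{W}$.

(b) \emph{$\mathcal{W}$ maps into $K^2(10)$.} Here $r=3$, so we must pair with the
odd divisors. Each $D_S$ is fixed by the permutations of some five markings.
Averaging $w\in\mathcal{W}$ over these permutations gives $\ep(wD_S)=0$.

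(c) \emph{$b$ lies in $\mathcal{W}$.} Among any five markings, two lie in the same
column. Their transposition acts on $b_0$ by $-1$. So $b_0\in\mathcal{W}$, and
therefore $b\in\mathcal{W}$.

(d) \emph{$b$ is nonzero in $\mathcal{T}$.} Take three vectors $p,q,u$, each of
three indeterminates. For a set $T$ of markings put
$p^T=\prod_{i\in T}p_{\operatorname{row}(i)}$, and likewise for $q$ and $u$. Define
a linear map $\varphi$ on $\mathcal{T}$ by
\[
 \varphi(T|V|T')=(p^Tq^{T'}+q^Tp^{T'})\,u^V,
\]
and by zero on the other trees. Then $\varphi\circ\pi=\varphi$ for $\pi\in R$. The
alternating sum of $p^Tq^{T'}u^V$ over $C$ is a product over the four columns,
namely
\[
 \det(p,q,u)^2\,(p_1u_2-p_2u_1)\,(q_1u_2-q_2u_1).
\]
This polynomial is symmetric in $p$ and $q$. So $\varphi(b)$ is $2|R|$ times it,
and is not zero.
\end{proof}

\section{Failure of duality in large genus}\label{s:5}

\subsection{Attaching tails}

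Let $N$ be even. Let $P=(B_1,\ldots,B_{10})$ be an ordered partition of
$\{1,\ldots,N\}$ into blocks of odd size, none of size $3$. It defines an odd tree
with a central vertex of valence ten, whose $i$-th flag is a leg if $|B_i|=1$, and
otherwise leads to a \emph{tail} with legs $B_i$. Write
\[
 \xi_P:\ U_{10}\times\prod_{|B_i|>1}U_{B_i\cup\{*\}}\to U_N
\]
for the embedding of its stratum. In this section $\psi_i$ denotes the cotangent
class at $*$ on the $i$-th tail, and $\psi'_i$ the one at the other branch of the
node.

For each tail choose $a_i,a_i^*\ge0$ with
\[
 a_i+a_i^*+1=\tfrac12(|B_i|-3).
\]
The right side is the top degree of the tail, which is positive since $|B_i|\ge5$.
Put $\psi^a=\prod\psi_i^{a_i}$, and define
\[
 \rho_{P,a}:A^*(N)\to A^*(10),\qquad
 \rho_{P,a}(z)=(\mathrm{id}\otimes\ep\otimes\cdots\otimes\ep)
 \big(\xi_P^*z\cdot\psi^{a^*}\big).
\]

\begin{lemma}\label{l:self}
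Let $y\in A^*(10)$, and let $a'_i\ge0$ satisfy $\sum a'_i=\sum a_i$. Then
\[
 \rho_{P,a}\,\xi_{P*}(y\otimes\psi^{a'})=
 \begin{cases} c_P\,y&\text{if }a'=a,\\ 0&\text{otherwise,}\end{cases}
 \qquad c_P=\prod_{|B_i|>1}\big(-(|B_i|-2)!!\big).
\]
\end{lemma}

\begin{proof}
By the self-intersection formula, we must apply $\ep$ on every tail to
\[
 y\cdot\prod_i\psi_i^{\,a'_i+a_i^*}(-\psi_i-\psi_i').
\]
If $a'\neq a$, then $a'_i<a_i$ for some $i$, and no term has top degree on that
tail. If $a'=a$, the only term of top degree on all tails takes $-\psi_i$ from each
factor. Its value is given by \eqref{e:psitop}.
\end{proof}

\begin{lemma}\label{l:cross}
Let $P$ and $P'$ be two partitions as above, all of whose blocks have size less
than $N/2$. If they differ as unordered partitions, then
\[
 \xi_P^*\,\xi_{P'*}(b\otimes\psi^{a'})=0
\]
for all $a'$.
\end{lemma}

\begin{proof}
We may assume that the two strata meet. Two blocks cannot cover $\{1,\ldots,N\}$,
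so a block of $P$ and a block of $P'$ are always nested or disjoint. The partitions
are different and both have ten blocks, so $P$ does not refine $P'$. Hence some
block $B$ of $P$ is a union of at least two blocks of $P'$. The complement of $B$
has more than $N/2$ elements, so it too is a union of at least two blocks of $P'$.
Both numbers of blocks are odd.

Therefore $D_B$ meets the stratum of $P'$ transversally, in the product of an odd
divisor of $U_{10}$ with the tails. By Proposition~\ref{p:b} and
Lemma~\ref{l:kernel}(iii), $b$ restricts to zero on that odd divisor. So
$\xi_{P'*}(b\otimes\psi^{a'})$ restricts to zero on $D_B$. The map $\xi_P$ factors
through $D_B$.
\end{proof}

Define
\[
 z_{P,a}:=\sum_{\pi\in\Sym_N}\pi\,\xi_{P*}(b\otimes\psi^a).
\]
By Lemma~\ref{l:kernel}(ii), this class lies in $K^*(N)^{\Sym_N}$.

\begin{proposition}\label{p:recover}
Suppose that all blocks of $P$ have size less than $N/2$, and that $|B_i|\neq|B_j|$
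whenever $i$ and $j$ lie in different rows of the tableau. Then
$\rho_{P,a}(z_{P,a})$ is a nonzero multiple of $b$. In particular $z_{P,a}\neq0$.
\end{proposition}

\begin{proof}
By Lemma~\ref{l:cross}, only those $\pi$ which permute the blocks of $P$
contribute. Such a $\pi$ induces a permutation $\bar\pi\in\Sym_{10}$, which
preserves the sizes of the blocks and so lies in $R$. Since $\bar\pi b=b$, the term
of $\pi$ is $\xi_{P*}(b\otimes\psi^{\bar\pi a})$. By Lemma~\ref{l:self} it
contributes $c_Pb$ if $\bar\pi a=a$, and zero otherwise. The identity contributes
$c_Pb$, so the total is a positive multiple of $c_Pb$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:main}(ii)}

Let $N=2g+2$ with $g\ge18$. The even number $N-24$ is at least $14$. So it can be
written as $d+d'$, with $d,d'$ odd, at least $7$, and differing by at most $2$.
Choose $P$ with block sizes
\[
 \begin{matrix} 1&1&1&1\\ 5&5&5&5\\ d&d'&& \end{matrix}
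\]
The hypotheses of Proposition~\ref{p:recover} hold. So $z_{P,a}$ is a nonzero
element of $K^*(N)^{\Sym_N}$ for every choice of $a$.

The four tails with five legs have $a_i=0$. The sum $a_9+a_{10}$ takes every value
from $0$ to $(d+d'-10)/2=g-16$. There are six tails, so $z_{P,a}$ has codimension
$2+6+a_9+a_{10}$, which takes every value from $8$ to $g-8$. The theorem now
follows from \eqref{e:inv}. \qed

\subsection{Some applications}

The kernel is large even in a fixed codimension.

\begin{corollary}
For $k=8$, the kernel of \eqref{e:pairing} in $A^8(H_g^{\ct})$ has dimension at
least the number of sets of six distinct odd integers in $[5,g]$ with sum $2g-2$.
This number grows like a positive multiple of $g^5$.
\end{corollary}

\begin{proof}
For each such set, choose $P$ with four singletons in the first row and these six
sizes in the other rows, and take $a=0$. By Proposition~\ref{p:recover} and
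Lemma~\ref{l:cross}, $\rho_{P,0}$ is nonzero on $z_{P,0}$ and vanishes on the
classes coming from the other sets. So the classes are linearly independent.
\end{proof}

When the branch points are ordered, duality fails much earlier.

\begin{corollary}\label{c:ordered}
The ring $A^*(U_{2g+2})$ is Gorenstein for $g=2,3$. It is not Gorenstein for $g=4$
or for any $g\ge6$.
\end{corollary}

\begin{proof}
The case $g=2$ is Lemma~\ref{l:top}, the case $g=3$ is treated in the Appendix, and
the case $g=4$ is Proposition~\ref{p:b}. For $g\ge6$, let $P$ have nine singletons
and one block of size $2g-7\ge5$. The class $\xi_{P*}(b\otimes1)$ lies in the
kernel by Lemma~\ref{l:kernel}(ii), and is nonzero by Lemma~\ref{l:self}.
\end{proof}

This argument does not decide the case $g=5$, where the tail would have only three
legs.

\begin{corollary}
Theorem~\ref{t:main} also holds for the image of $A^*(H_g^{\ct})$ in
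$H^*(H_g^{\ct},\QQ)$.
\end{corollary}

\begin{proof}
By \cite[Corollaire 8.2.8]{De}, the kernel of $H^*(\Mbar_{0,N})\to H^*(U_N)$ is the
sum of the Gysin images of the even divisors. By fact (a) of Section~\ref{s:1.1},
this is also the kernel of $A^*(\Mbar_{0,N})\to A^*(U_N)$. So the cycle class map
of $U_N$ is injective, and we take $\Sym_N$-invariants.
\end{proof}

\appendix

\section{The pairing in genus three}

Here $N=8$ and $r=2$. We show that the symmetric pairing on $A^1(8)$ is
nondegenerate, which completes the proof of Corollary~\ref{c:ordered}.

The group $A^1(8)$ is spanned by the $56$ divisors $D_T$ with $|T|=3$. By fact (c)
and \eqref{e:psitop},
\[
 \ep(D_TD_{T'})=
 \begin{cases}
  -3&\text{if }T=T',\\
  1&\text{if }T\cap T'=\emptyset,\\
  0&\text{otherwise.}
 \end{cases}
\]
So the Gram matrix is the adjacency matrix of the Kneser graph of triples in an
eight-element set, minus three times the identity. The permutation representation
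on triples is the sum of the irreducible representations with partitions
$(8-j,j)$, $0\le j\le3$. The adjacency matrix acts on them by
$(-1)^j\binom{5-j}{3-j}$, that is, by $10,-6,3,-1$ \cite[\S9.4]{GR}. The Gram
matrix therefore acts by
\[
 7,\quad -9,\quad 0,\quad -4,
\]
and its kernel is the irreducible representation $(6,2)$.

The relations \eqref{e:rel} span a nonzero subrepresentation of this kernel, hence
all of it. So the pairing on $A^1(8)$ is nondegenerate, of rank $36$.

\end{document}
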